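\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{Conserved charges for higher derivative gravity and matter with locally AdS asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A background-independent charge formula is given for covariant theories of gravity and tensor matter with an AdS vacuum, in every even dimension $D\geq4$. The Euler density is subtracted from the Lagrangian, and the result is acted on by a polynomial in the scalar Laplacian that depends only on the dimension and the fall-off exponents. The field equations are unchanged. The Noether charges converge on every solution with a power expansion at infinity, for any boundary metric, and vanish on locally AdS spacetimes. For parity-even gravity with arbitrary higher derivative couplings and non-resonant scalars, the action is finite off shell and stationary under Dirichlet conditions. The charges are then the Hamiltonian generators, and they equal those of the holographic stress tensor, which is found in closed form. In odd dimensions no covariant addition to the Lagrangian gives finite charges, unless the Lagrangian vanishes on the vacuum.
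\end{abstract}

\maketitle

In a generally covariant theory, Noether's theorem assigns a surface integral to each Killing vector \cite{Komar,IW}. With a negative cosmological constant this integral diverges, and its finite part is in general not the mass. The classical remedies compare the solution with a reference background \cite{AD}, or pass to a conformal completion \cite{AM}. Holographic renormalization instead adds counterterms built from the boundary fields \cite{HR}. It yields the Hamiltonian charges \cite{PS}, but the counterterms must be computed order by order for each theory.

Aros, Contreras, Olea, Troncoso and Zanelli found a covariant remedy for Einstein gravity in four dimensions \cite{ACOTZ}. Once the Euler density is added with a suitable weight, the Noether charges of asymptotically locally AdS ({\bf ALAdS}) solutions are finite and correctly normalized.

That construction was extended to higher even dimensions \cite{ACOTZd}, to Lovelock and quadratic gravity \cite{KO}, and to Lagrangians algebraic in the curvature for $D\leq5$ \cite{Araya}. In odd dimensions these extensions rely on extrinsic boundary terms \cite{Olea}. However, for $D\geq6$ the Euler term reproduces the counterterms only if the boundary is conformally flat \cite{AMOP}. With scalar sources it fails already for $D=4$, where completions are known for particular scalar-tensor models \cite{Scalar}.

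For the pure Einstein action, the missing terms were obtained from conformal gravity in six and eight dimensions \cite{CR}; see \cite{EGB} for the Einstein-Gauss-Bonnet case. They were found in all even dimensions by Case, Khaitan, Lin, Tyrrell and Yuan \cite{Case} and by Anastasiou \cite{Anastasiou}, in the form of shifted Laplacians acting on polynomials in the Weyl tensor. Those derivations rest on the conformal geometry of Einstein metrics, and they concern the on-shell action. Methods that give finite charges in a general theory do exist, but they depend on a foliation near infinity \cite{CFSS}.

It is shown below that one covariant formula works with any number of derivatives, with matter, and for any boundary metric. The shifted Laplacians are taken from \cite{Case,Anastasiou}. Here they act on the whole Lagrangian, and the only property used is that each of them removes one order of an asymptotic series, as in \cite{GZ}. Neither conformal symmetry nor the form of the field equations is needed.

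Consider fields $\Phi=(g,\chi)$ in $D=d+1\geq4$ dimensions, where $\chi$ is any collection of tensor fields. Let $L=\cL\,\epsilon$, where $\epsilon$ is the volume form and the scalar $\cL$ is a smooth function of $g$, $\chi$, the curvature and finitely many covariant derivatives. Assume that AdS of unit radius with $\chi=0$ is a solution. It will be called the vacuum, and $\cL_0$ denotes the value of $\cL$ on it. There are local covariant forms $\Theta$ and $q_\xi$, linear in $\delta\Phi$ and in $\xi$ respectively, such that \cite{IW}
\begin{align}
\delta L&=(E\cdot\delta\Phi)\,\epsilon+\dd\Theta(\delta\Phi),\label{var}\\
\dd q_\xi&=\Theta(\pounds_\xi\Phi)-I_\xi L\qquad\text{if }E=0.\label{noether}
\end{align}
Here $I_\xi$ is the contraction with $\xi$. Adding $\dd B$ to $L$, with $B$ covariant, adds $\delta B$ to $\Theta$ and $I_\xi B$ to $q_\xi$.

Near infinity, $\rho=0$, write the metric as
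\begin{equation}
g=\rho^{-2}\left(\dd\rho^2+\gamma_{ij}(\rho,x)\,\dd x^i\dd x^j\right).\label{FG}
\end{equation}
Tensor components will refer to the frame $(\rho\partial_\rho,\rho\partial_i)$. All estimates $O(\rho^s)$ are meant to persist under $\rho\partial_\rho$, $\partial_i$ and $\delta$. The fields have a {\em power expansion} if
\begin{equation}
\gamma\sim\sum_{s\in S}\rho^s\gamma_s(x),\qquad
\chi\sim\sum_{s\in S,\;s>0}\rho^s\chi_s(x).\label{power}
\end{equation}
The set $S\subset[0,\infty)$ contains $0$ and $1$, is closed under addition, and has finitely many elements below any bound. The exponents need not be integers, and the boundary metric $\gamma_0$ is arbitrary.

The frame has constant structure coefficients. The components of a covariant tensor are therefore functions of the field components and of their frame derivatives, with no explicit $\rho$. Taylor's theorem then gives a counting rule. Assign weight $s$ to the coefficient of $\rho^s$ in a field, and weight $1$ to $\partial_i$. The coefficient of $\rho^s$ in a covariant tensor is a finite sum of monomials of weight $s$, multiplied by functions of $\gamma_0$. The term of weight zero is the vacuum value.

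Let $D=2n$, and normalize the Euler density so that it equals $1$ on the vacuum,
\begin{equation}
\cE=\frac{(-1)^n}{2^n(2n)!}\,
\delta^{a_1\cdots a_{2n}}_{b_1\cdots b_{2n}}
R^{b_1b_2}_{a_1a_2}\cdots R^{b_{2n-1}b_{2n}}_{a_{2n-1}a_{2n}}.
\end{equation}
For a covariant scalar $v$, to be fixed later, set
\begin{equation}
f=\cL-\cL_0\,\cE+\Box v.\label{f}
\end{equation}
This scalar vanishes on the vacuum, so it tends to zero at infinity. On scalars,
\begin{equation}
\Box=(\rho\partial_\rho)^2-d\,\rho\partial_\rho
+\tfrac12\gamma^{ij}(\rho\partial_\rho\gamma_{ij})\,\rho\partial_\rho
+\rho^2\Box_\gamma .\label{box}
\end{equation}

Let $\Gamma\subset[0,\infty)$ be closed under addition, with finitely many elements below any bound. Assume that it contains $2$ and all the exponents below $d$ in $\gamma$ and $f$. For instance, one may take $\Gamma=S$. By (\ref{box}), for $s\in\Gamma$ the operator $\Box+s(d-s)$ maps $\rho^sa(x)$ to terms with larger exponents in $\Gamma$, up to $O(\rho^d)$. Moreover, $\Box$ never lowers an exponent. Define
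\begin{equation}
P(z)=\prod_{s\in\Gamma,\;0<s<d}\left(1+\frac{z}{s(d-s)}\right)=1+z\widetilde P(z).\label{P}
\end{equation}
Applying the factors in order of increasing $s$ gives
\begin{equation}
P(\Box)f=O(\rho^d).\label{decay}
\end{equation}
If $f=O(\rho^{s_0})$, the factors with $s<s_0$ may be omitted.

The proposed Lagrangian is
\begin{equation}
L_R=\big[P(\Box)f\big]\,\epsilon=L-\cL_0\,\cE\,\epsilon+\dd B,\label{LR}
\end{equation}
where
\begin{equation}
B=I_{\nabla u}\,\epsilon,\qquad u=v+\widetilde P(\Box)f .
\end{equation}
Its field equations are those of $L$. From now on $\Theta$ and $q_\xi$ belong to $L_R$, unless a superscript says otherwise. Let $\Sigma$ be a spatial slice $x^0={\rm const}$ whose sections $\Sigma_\rho$ at fixed $\rho$ are closed. The Noether charge is
\begin{equation}
Q(\xi)=\lim_{\rho\to0}\int_{\Sigma_\rho}
\left(q^{L}_\xi-\cL_0\,q^{\cE}_\xi+I_\xi I_{\nabla u}\,\epsilon\right).\label{Q}
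\end{equation}
The integrand contains no background, normal vector or boundary field.

To see that the limit exists, let $\Phi$ be a solution with a power expansion, and let $\pounds_\xi\Phi=0$. The $\rho\rho$ and $\rho i$ components of the Killing equation integrate to
\begin{equation}
\xi=\sigma(x)\,\rho\partial_\rho+
\Big(\xi_0^i(x)-\partial_j\sigma\int_0^\rho\!\rho'\gamma^{ij}\dd\rho'\Big)\partial_i .\label{xi}
\end{equation}
Hence the frame components of $\rho\,\xi$ have a power expansion. By the counting rule, the integral in (\ref{Q}) is
\begin{equation}
Q_\rho=\sum_{s\in S,\;s\leq d}c_s\,\rho^{s-d}+o(1).
\end{equation}
On the other hand, (\ref{noether}) reduces to $\dd q_\xi=-I_\xi L_R$. The volume element of $\Sigma$ grows as $\rho^{-d}\dd\rho$, and $\xi=O(\rho^{-1})$. Stokes' theorem and (\ref{decay}) then bound $Q_\rho$ by a multiple of $|\ln\rho|$. This forces $c_s=0$ for every $s<d$.

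The same identity controls the flux between two slices. The pull-back of $I_\xi L_R$ to $\rho={\rm const}$ is proportional to $\sigma\rho^{-d}P(\Box)f$. The following has thus been proved.

{\em (I) In even dimensions, the charge (\ref{Q}) converges for every theory as above, every solution with a power expansion, and every Killing vector that preserves the matter fields. It is independent of the slice if $\sigma=0$ or if $P(\Box)f=o(\rho^d)$.}

Convergence alone leaves finite terms undetermined, through the choice of $v$. They are fixed by the variational principle. To study it, let the matter be a scalar $\phi$. Assume that $\cL$ is even in $\phi$ and does not involve the Levi-Civita tensor. Its derivative couplings remain arbitrary \cite{Several}.

Only two numbers will be needed from the field equations. Linearize about the vacuum (\ref{FG}) with constant $\gamma=\gamma_0$, using perturbations $\phi(\rho)$ and $\delta\gamma_{ij}=H_{ij}(\rho)$, with $H$ traceless. By symmetry they decouple. The linearized operators commute with dilations, so they are polynomials in $\rho\partial_\rho$. They are also formally self-adjoint for the measure $\rho^{-d-1}\dd\rho$, that is, invariant under $\rho\partial_\rho\to d-\rho\partial_\rho$. Hence they are polynomials in $\Box=\rho\partial_\rho(\rho\partial_\rho-d)$,
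\begin{equation}
E_\phi=K(\Box)\phi,\qquad E^{ij}=\tfrac12K_g(\Box)H^{ij}.
\end{equation}
A constant $H$ is a change of coordinates, so $K_g(0)=0$. Let $m^2=\alpha(\alpha-d)$ be a root of $K$ with $0<\alpha<d/2$, and put
\begin{equation}
\kappa_*=K_g'(0),\qquad Z=K'(m^2).
\end{equation}
In Einstein gravity $\kappa_*=\kappa:=1/(16\pi G)$, and a canonical scalar has $Z=1$.

Take $\Gamma=\{2j+2k\alpha:\ j,k=0,1,\dots\}$ and assume the non-resonance condition
\begin{equation}
d\notin\Gamma .\label{nonres}
\end{equation}
For even $D$ this excludes only countably many masses. Without the scalar it holds automatically. Let $\cC$ be the class of fields, on or off shell, for which
\begin{align}
\gamma&=\sum_{s\in\Gamma,\;s<d}\rho^s\gamma_s+\rho^d\,t+O(\rho^{d+\eta}),\label{class}\\
\phi&=\sum_{s\in\Gamma,\;s<d-2\alpha}\!\!\rho^{\alpha+s}\phi_s
+\rho^{d-\alpha}\psi+O(\rho^{d-\alpha+\eta}),\nonumber
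\end{align}
with some small $\eta>0$. These are the usual Fefferman-Graham expansions \cite{HR}, with all coefficients left free. A variation will be called {\em Dirichlet} if it fixes all the $\gamma_s$ and $\phi_s$. When the field equations determine these from $\gamma_0$ and $\phi_0$, this amounts on solutions to fixing the two sources.

On $\cC$ the counting rule can be sharpened by a parity argument, adapted from \cite{Albin}. Consider a covariant scalar $F$ with the two reflection symmetries of $\cL$. By invariance under $x\to-x$ and $\phi\to-\phi$, each of its monomials has an even number of derivatives $\partial_i$ and an even number of scalar factors. Monomials built from the $\gamma_s$ and $\phi_s$ alone therefore have weights in $\Gamma$, and never weight $d$. All other monomials have weight at least $d$, with equality only for $t_{ij}$ and $\phi_0\psi$. Covariance under linear changes of $x$ now gives
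\begin{equation}
F=\sum_{s\in\Gamma,\;s<d}\rho^sF_s+\rho^d\left(a\,\tr t+b\,\phi_0\psi\right)+O(\rho^{d+\eta}),\label{rule}
\end{equation}
after decreasing $\eta$ if necessary. Here $a$ and $b$ are constants, and traces are taken with $\gamma_0$.

Suppose that $F$ vanishes on the vacuum, and that $F\epsilon$ has either the field equations of $L$ or none. Then $a=b=0$. To prove this, make a Dirichlet variation with compact support in $x$. By (\ref{rule}), the integral of $\delta(F\epsilon)$ down to the cutoff $\rho$ is
\[
|\ln\rho|\int\left(a\,\tr\delta t+b\,\phi_0\delta\psi\right)\epsilon_0+O(1),
\]
where $\epsilon_0$ is the volume form of $\gamma_0$.

Now evaluate the same integral with (\ref{var}). One has $E^{ab}=O(\rho^\eta)$ because the vacuum is a solution, and $E_\phi=O(\rho^{\alpha+\eta})$ because $K(m^2)=0$. Thus $E\cdot\delta\Phi=O(\rho^{d+\eta})$, which is integrable. The surface form is $O(\rho^d)$, since $\delta g=O(\rho^d)$ and $\delta\phi=O(\rho^{d-\alpha})$ is always multiplied by an expression odd in $\phi$. Its flux is therefore bounded. So there is no logarithm, and $a=b=0$.

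Choose
\begin{equation}
v=\beta_1R+\beta_2\phi^2 .\label{v}
\end{equation}
The previous argument applies to $F=P(\Box)f$, and together with (\ref{decay}) it yields
\begin{equation}
P(\Box)f=O(\rho^{d+\eta}).\label{finite}
\end{equation}
The action $I_R=\int L_R$ thus converges absolutely at $\rho=0$ on all of $\cC$.

Next consider an arbitrary variation within $\cC$. The parity count applies to the pull-back of $\Theta$ to $\rho={\rm const}$, oriented by the outward normal. Its negative powers of $\rho$ involve only the $\gamma_s$, the $\phi_s$ and their variations. Its finite term is $\theta\,\epsilon_0$, with
\begin{equation}
\theta=\tfrac12T^{ij}\delta\gamma_{0\,ij}+\cO\,\delta\phi_0
+a'\,\tr\delta t+b'\,\phi_0\delta\psi ,\label{theta}
\end{equation}
where, for some constants $a'$, $b'$ and $k_1,\dots,k_4$,
\[
T_{ij}=k_1t_{ij}+(k_2\,\tr t+k_3\,\phi_0\psi)\gamma_{0\,ij},\qquad\cO=k_4\psi .
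\]

The scalars $f$, $\Box f,\dots$ have no $\rho^d$ term, again by the previous argument. The same therefore holds for $u-v$. The $\rho^d$ coefficient of $R$ is $d\,\tr t$ \cite{Ricci}. Hence the finite part of the pull-back of $B$ is
\[
-d\left(\beta_1d\,\tr t+2\beta_2\phi_0\psi\right)\epsilon_0 .
\]
The term (\ref{v}) shifts $a'$ by $-d^2\beta_1$ and $b'$ by $-2d\beta_2$. So exactly one choice of $\beta_1,\beta_2$ makes $a'=b'=0$, and this choice is adopted from now on. If $\cL$ contains no derivatives of the curvature, and its part quadratic in $\phi$ reduces on the vacuum to $-\frac Z2[(\nabla\phi)^2+m^2\phi^2]$, then \cite{Betas}
\begin{equation}
\beta_1=0,\qquad\beta_2=\frac{Z\alpha}{2d}.\label{betas}
\end{equation}

On a solution, $\dd\Theta=\delta L_R$ is integrable by (\ref{finite}). For variations with compact support in $x$, the total flux of $\Theta$ therefore converges and equals its finite part,
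\begin{equation}
\delta I_R=\int_{\partial M}\left(\tfrac12T^{ij}\delta\gamma_{0\,ij}+\cO\,\delta\phi_0\right)\epsilon_0 .\label{dI}
\end{equation}
Thus the action is stationary when the sources are fixed, and $T_{ij}$ and $\cO$ are the holographic one-point functions.

The constants $k_1$ and $k_4$ follow from the linearized theory. Commuting two variations in (\ref{var}) gives
\[
\dd\omega=(\delta_2E\cdot\delta_1\Phi-\delta_1E\cdot\delta_2\Phi)\,\epsilon,\quad
\omega=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1).
\]
On the vacuum take $\delta_1\phi=\rho^{d-\alpha}$ and $\delta_2\phi=\rho^\alpha w(\rho)$, where $w=1$ near $\rho=0$ and $w=0$ for large $\rho$. Then $\delta_1E=0$, and by (\ref{theta}) the flux of $\omega$ per unit boundary volume is $k_4$. Factor $K(\Box)=K_1(\Box)(\Box-m^2)$. Since $(\Box-m^2)(\rho^\alpha w)$ has compact support in $\rho$, the operator $K_1$ can be integrated by parts, and $K_1(m^2)=Z$. This gives
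\begin{align}
k_4&=\int_0^\infty\rho^{d-\alpha}K(\Box)(\rho^\alpha w)\,\frac{\dd\rho}{\rho^{d+1}}\nonumber\\
&=Z\int_0^\infty\left[(\rho\partial_\rho)^2-(d-2\alpha)\rho\partial_\rho\right]w\,\frac{\dd\rho}{\rho}\nonumber\\
&=Z(d-2\alpha).
\end{align}
The same computation with $\delta_1\gamma=\rho^dH$ and $\delta_2\gamma=wH$, for constant traceless $H$, gives $k_1=d\,\kappa_*$.

It remains to relate $T_{ij}$ to the Noether charge. For arbitrary $\xi_0$ and $\sigma$, the vector (\ref{xi}) preserves $\cC$ and acts on the sources by
\[
\delta\gamma_0=\pounds_{\xi_0}\gamma_0-2\sigma\gamma_0,\qquad
\delta\phi_0=\xi_0^i\partial_i\phi_0+\alpha\sigma\phi_0 .
\]
In the counting rule, $\xi_0$ has weight $-1$ and $\sigma$ has weight $0$. The pull-back of $q_\xi$ to $\rho={\rm const}$ is dual to a boundary vector, and its finite part consists of the monomials of weight $d-1$.

By parity, a monomial containing $\xi_0$ has an even number of derivatives, and one containing $\sigma$ has an odd number. If it involves neither $t$ nor $\psi$, its weight lies in $\Gamma-1$, which does not contain $d-1$. If it involves $t$ or $\psi$, it has weight $d-1$ only when it is an undifferentiated $\xi_0$ times $t$ or $\phi_0\psi$. So the finite part of $q_\xi$ is $I_J\epsilon_0$, with $J^i=U^{ij}\xi_{0j}$ and $U$ independent of $\xi$.

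Pull (\ref{noether}) back to $\rho={\rm const}$ and take the finite part. The term $I_\xi L_R$ drops out by (\ref{finite}). With $\nabla_i$ the connection of $\gamma_0$, one is left with
\[
\nabla_i(U^{ij}\xi_{0j})=T^{ij}\nabla_i\xi_{0j}+\cO\,\xi_0^i\partial_i\phi_0
+\sigma\left(\alpha\phi_0\cO-T^i{}_i\right).
\]
At a point, $\nabla_i\xi_{0j}$ and $\sigma$ are arbitrary. Hence $U=T$ and $T^i{}_i=\alpha\phi_0\cO$. On solutions this eliminates $k_2$ and $k_3$,
\begin{align}
T_{ij}&=d\,\kappa_*\Big(t_{ij}-\frac{\tr t}{d}\gamma_{0\,ij}\Big)
+\frac{\alpha}{d}\,\phi_0\cO\,\gamma_{0\,ij},\nonumber\\
\cO&=Z(d-2\alpha)\,\psi .\label{T}
\end{align}
For Einstein gravity this is the result of \cite{HR}. That higher curvature terms rescale $T_{ij}$ by a constant was found on flat boundaries in \cite{Faulkner}.

Call the vector (\ref{xi}) an {\em asymptotic symmetry} if $\pounds_\xi\Phi$ is a Dirichlet variation. It need not be a Killing vector of the bulk. For such a vector $\Theta(\pounds_\xi\Phi)=O(\rho^d)$, so both terms on the right of (\ref{noether}) are integrable over $\Sigma$. The limit (\ref{Q}) then exists and equals its finite part,
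\begin{equation}
Q(\xi)=\int_{\partial\Sigma}T_{ij}\,\tau^i\xi_0^j\,\dd A .\label{QT}
\end{equation}
Here $\tau$ is the future unit normal of $\partial\Sigma$ and $\dd A$ is its area element, both for $\gamma_0$. The charge is conserved because $\theta(\pounds_\xi\Phi)=0$.

Finally, the Hamiltonian generating $\xi$ on solutions with Dirichlet conditions is defined by \cite{IW}
\begin{equation}
\delta H_\xi=\lim_{\rho\to0}\int_{\Sigma_\rho}\left(\delta q_\xi-I_\xi\Theta\right).\label{H}
\end{equation}
The area of $\Sigma_\rho$ is $O(\rho^{1-d})$. The tangential part of $\xi$ is $O(\rho^{-1})$ and multiplies the normal flux of $\Theta$, which is $o(\rho^d)$ because $a'=b'=0$. The radial part is $O(1)$ and multiplies a term $O(\rho^d)$. So $I_\xi\Theta$ does not contribute, and $\delta H_\xi=\delta Q(\xi)$. The expression (\ref{H}) is the same for $L_R$ as for the original $L$ \cite{Same}. These results can be collected as follows.

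{\em (II) Let $\cL$ be any parity-even Lagrangian for gravity and scalars as above, obeying (\ref{nonres}). On the class $\cC$, the action of (\ref{LR}) converges at infinity, on and off shell, and its on-shell variation is (\ref{dI}). For every asymptotic symmetry the Noether charge (\ref{Q}) converges, is conserved, and is the Hamiltonian generator. It equals the holographic charge (\ref{QT}), with the stress tensor (\ref{T}).}

The examples below evaluate (\ref{Q}) directly. The last two have $\xi=\partial_t$ and the metric
\begin{equation}
\dd s^2=-N^2A\,\dd t^2+\frac{\dd r^2}{A}+r^2\dd\Omega^2 ,\label{static}
\end{equation}
where $\dd\Omega^2$ is a closed Einstein metric with Ricci curvature $(d-2)k$ and volume $V$. The term $\kappa R$ contributes the Komar integral $\kappa Vr^{d-1}(N^2A)'/N$. A Lovelock density of order $p$ contributes this integral, weighted by $p$ times the density of order $p-1$ of the curvature components along $\dd\Omega^2$. The last term in (\ref{Q}) contributes $-Vr^{d-1}NA\,u'$.

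\begin{itemize}
\item {\bf Einstein gravity}
\end{itemize}

For $\cL=\kappa[R+d(d-1)]$ one has $\cL_0=-2d\kappa$ and $v=0$. On solutions $f=2d\kappa(\cE-1)$ is a polynomial in the Weyl tensor that starts at quadratic order. Hence $f=O(\rho^4)$, and it suffices to take
\[
P(\Box)=\prod_{j=2}^{n-1}\left(1+\frac{\Box}{2j(d-2j)}\right).
\]
For $D=4$ the product is empty and the Gauss-Bonnet density has weight $\kappa/4$. In a frame invariant under $\xi$, (\ref{Q}) is then the charge of \cite{ACOTZ}. For $D=6$ one gets $1+\Box/4$, and for $D=8$ one gets $(1+\Box/12)(1+\Box/6)$.

\begin{itemize}
\item {\bf Gauss-Bonnet black holes in six dimensions}
\end{itemize}

Let $\cL=\kappa(R+20-120\lambda+\lambda\,{\cal G})$, where ${\cal G}$ is the Gauss-Bonnet density and $\lambda\neq1/12$. Then $\cL_0=10\kappa(24\lambda-1)$. Let the Weyl tensor of $\dd\Omega^2$ have a constant square $W^2\neq0$, as for $S^2\times S^2$. The boundary is then not conformally flat. The solution of \cite{DG} has $N=1$ and $A=k-r^2y$, where
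\[
(1-12\lambda)(1+y)+6\lambda(1+y)^2=\frac{\mu}{r^5}-\frac{\lambda W^2}{4r^4}
\]
and $y\to-1$. The first two terms of (\ref{Q}) give
\begin{align}
&\kappa Vr^4A'\left[1+24\lambda y+(24\lambda-1)\Big(y^2+\frac{W^2}{24r^4}\Big)\right]\nonumber\\
&\qquad=\kappa V\Big[4\mu-\frac{1-12\lambda}{12}W^2r\Big]+O(r^{-3}).\label{div}
\end{align}
So the Euler term alone leaves a linear divergence.

By (\ref{noether}), the radial derivative of (\ref{div}) is $-Vr^4f$. Hence $f=\kappa(1-12\lambda)W^2/(12r^4)+O(r^{-8})$. With $u=f/4$, the last term of (\ref{Q}) is $\kappa V(1-12\lambda)W^2r/12+O(r^{-1})$. Therefore
\begin{equation}
Q(\partial_t)=4\kappa\mu V .
\end{equation}
This agrees with (\ref{QT}) for $\kappa_*=\kappa(1-12\lambda)$.

\begin{itemize}
\item {\bf Scalar hair in four dimensions}
\end{itemize}

Let $\cL=\kappa(R+6)-\frac12(\nabla\phi)^2+\phi^2+O(\phi^4)$, with any even potential. Here $\alpha=1$, $P=1+\Box/2$ and $v=\phi^2/6$. Static solutions behave as
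\begin{align*}
\phi&=\frac{\phi_0}{r}+\frac{\psi}{r^2}+O(r^{-3}),\\
A&=r^2+k+\frac{\phi_0^2}{4\kappa}-\frac{\mu}{r}+O(r^{-2}),\\
N&=1-\frac{\phi_0^2}{8\kappa r^2}-\frac{\phi_0\psi}{3\kappa r^3}+O(r^{-4}).
\end{align*}
The formula of \cite{ACOTZ} gives $V(2\kappa\mu-\phi_0^2r/2)+O(r^{-1})$, which diverges. One finds $f=\phi_0^2/(6r^2)+O(r^{-4})$, and so
\[
u=v+\frac f2=\frac{\phi_0^2}{4r^2}+\frac{\phi_0\psi}{3r^3}+O(r^{-4}).
\]
The last term of (\ref{Q}) adds $V(\phi_0^2r/2+\phi_0\psi)+O(r^{-1})$, with the result
\begin{equation}
Q(\partial_t)=V(2\kappa\mu+\phi_0\psi).
\end{equation}
This is the known Hamiltonian mass at fixed $\phi_0$ \cite{Hair}, and it also follows from (\ref{T}). Other masses change only $P$ and $\beta_2$. For $\alpha=2/5$, say, the factors of $P$ have $s=\frac45,\frac85,2,\frac{12}5,\frac{14}5$, whatever the interactions.

The vanishing property found in \cite{ACOTZ} extends to all the theories in (I).

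{\em (III) On a locally AdS spacetime of unit radius with $\chi=0$, the integral in (\ref{Q}) vanishes for every Killing vector and on every closed surface.}

Indeed, all higher derivatives of a Killing vector reduce there to $\xi$ and $\nabla\xi$. Covariance then leaves only $q_\xi=c\,{*\dd\xi}$ with a constant $c$, apart from an exact term proportional to $\dd\xi$ when $D=4$. Since $L_R=0$ on such a spacetime, (\ref{noether}) gives $\dd q_\xi=0$. But $\dd{*\dd\xi}$ is a nonzero multiple of $*\xi$, so $c=0$.

{\bf Discussion.} The extension to odd dimensions was left open in \cite{ACOTZ}. Within covariant Lagrangians the question has a complete answer.

Let ${\cal N}\epsilon$ be any smooth covariant Lagrangian whose field equations vanish identically. Let $\nu(c)$ be the value of ${\cal N}$ on a space of constant curvature $c$ with $\chi=0$. For $\delta g=2g$, the surface form in (\ref{var}) is dual to a vector invariant under all isometries, so it vanishes. Then (\ref{var}) reads $D\nu-2c\,\nu'=0$, whence
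\begin{equation}
\nu(c)=\nu(-1)\,(-c)^{D/2}\qquad(c<0).
\end{equation}
For odd $D$, smoothness at $c=0$ forces $\nu(-1)=0$.

On global AdS with $\xi=\partial_t$, every Noether form of $L+{\cal N}\epsilon$ satisfies $\dd q_\xi=-[\cL_0+\nu(-1)]\,I_\xi\epsilon$. The charge therefore diverges unless $\nu(-1)=-\cL_0$. For even $D$ this shows that the weight of $\cE$ in (\ref{f}) is the only possible one. For odd $D$ it rules out every covariant addition when $\cL_0\neq0$. When $\cL_0=0$ no Euler term is needed, and the proof of (I) holds in any dimension. Hence:

{\em (IV) A theory admits a smooth covariant Lagrangian with the same Euler-Lagrange expressions and with convergent Killing charges on all solutions with a power expansion if and only if $D$ is even or $\cL_0=0$.}

Odd dimensions thus require extra structure, such as the extrinsic curvature used in \cite{Olea}. A choice of $\rho$ is enough for convergence. By (\ref{box}), the divergence $-\Box\ln\rho/d$ tends to $1$ and has a power expansion. It can replace $\cE$ in the proof of (I) for Killing vectors with $\sigma=0$.

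The expansions (\ref{power}) and (\ref{class}) are boundary conditions, and no existence theorem for solutions is claimed. They exclude the logarithms that accompany conformal anomalies. In a higher derivative theory, (\ref{class}) also restricts the extra modes that decay more slowly than the graviton. Such modes, gauge fields and resonant scalars are covered by (I) whenever they have power expansions, but the identification with the Hamiltonian has been proved only under the hypotheses of (II). It would be interesting to know whether a covariant choice of $v$ achieves this identification in general.

\begin{thebibliography}{99}

\bibitem{Komar} A. Komar, Phys. Rev. {\bf 113}, 934 (1959).

\bibitem{IW} V. Iyer and R. M. Wald, Phys. Rev. D {\bf 50}, 846 (1994).

\bibitem{AD} L. F. Abbott and S. Deser, Nucl. Phys. B {\bf 195}, 76 (1982); M. Henneaux and C. Teitelboim, Commun. Math. Phys. {\bf 98}, 391 (1985).

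\bibitem{AM} A. Ashtekar and A. Magnon, Class. Quantum Grav. {\bf 1}, L39 (1984); A. Ashtekar and S. Das, {\it ibid.} {\bf 17}, L17 (2000).

\bibitem{HR} V. Balasubramanian and P. Kraus, Commun. Math. Phys. {\bf 208}, 413 (1999); S. de Haro, K. Skenderis and S. N. Solodukhin, {\it ibid.} {\bf 217}, 595 (2001).

\bibitem{PS} I. Papadimitriou and K. Skenderis, hep-th/0505190; S. Hollands, A. Ishibashi and D. Marolf, Class. Quantum Grav. {\bf 22}, 2881 (2005).

\bibitem{ACOTZ} R. Aros, M. Contreras, R. Olea, R. Troncoso and J. Zanelli, Phys. Rev. Lett. {\bf 84}, 1647 (2000), gr-qc/9909015.

\bibitem{ACOTZd} R. Aros, M. Contreras, R. Olea, R. Troncoso and J. Zanelli, Phys. Rev. D {\bf 62}, 044002 (2000).

\bibitem{KO} G. Kofinas and R. Olea, arXiv:0708.0782; G. Giribet, O. Miskovic, R. Olea and D. Rivera-Betancour, Phys. Rev. D {\bf 98}, 044046 (2018).

\bibitem{Araya} I. J. Araya, J. D. Edelstein, A. Rivadulla S\'anchez, D. V\'azquez Rodr\'{\i}guez and A. Vilar L\'opez, arXiv:2108.01126.

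\bibitem{Olea} R. Olea, hep-th/0610230.

\bibitem{AMOP} G. Anastasiou, O. Miskovic, R. Olea and I. Papadimitriou, arXiv:2003.06425.

\bibitem{Scalar} G. Anastasiou, I. J. Araya, M. Busnego-Barrientos, C. Corral and N. Merino, arXiv:2212.04364, where a term $\Box\phi^2$ is also used; {\it Holographic renormalization of Horndeski gravity}, arXiv:2311.04054.

\bibitem{CR} G. Anastasiou, I. J. Araya and R. Olea, arXiv:2010.15146; G. Anastasiou, I. J. Araya, N. Boulanger, R. Olea and D. Rovere, arXiv:2607.03679.

\bibitem{EGB} {\it Renormalization of Einstein-Gauss-Bonnet AdS gravity}, arXiv:2511.20286.

\bibitem{Case} J. S. Case, A. Khaitan, Y.-J. Lin, A. J. Tyrrell and W. Yuan, arXiv:2404.11319.

\bibitem{Anastasiou} G. Anastasiou, arXiv:2611.16187.

\bibitem{CFSS} V. Chandrasekaran, \'E. \'E. Flanagan, I. Shehzad and A. J. Speranza, arXiv:2111.11974; R. McNees and C. Zwikel, arXiv:2306.16451.

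\bibitem{GZ} C. R. Graham and M. Zworski, Invent. Math. {\bf 152}, 89 (2003).

\bibitem{Several} The proof is the same for several scalars of different masses if $\cL$ is even in each one separately. Then $\Gamma$ is generated by $2$ and all the $2\alpha$, and the scalar terms are summed over the fields. The scalar may also be absent.

\bibitem{Albin} P. Albin, Adv. Math. {\bf 221}, 140 (2009), math/0504161.

\bibitem{Ricci} For (\ref{FG}) the shape operator of the surfaces $\rho={\rm const}$ is ${\cal K}=1-\frac12\rho\gamma^{-1}\partial_\rho\gamma$, and $R=\rho^2R[\gamma]-(\tr{\cal K})^2-\tr{\cal K}^2+2\rho\partial_\rho\tr{\cal K}$. A term $\rho^st$ in $\gamma$ thus contributes $s(d+1-s)\rho^s\,\tr t$ at leading order.

\bibitem{Betas} The tensor $\partial(\cL-\cL_0\cE)/\partial R_{abcd}$ is a multiple of $g^{a[c}g^{d]b}$ on the vacuum. By the vacuum field equation, this multiple is proportional to the value of $\cL-\cL_0\cE$, which is zero. The metric part of the surface form is linear in this tensor and its divergence, so $a'=0$ before $v$ is added. The scalar part has outward flux $Z\rho\partial_\rho\phi\,\delta\phi$ at leading order, so $b'=Z\alpha$ before $v$ is added.

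\bibitem{Faulkner} T. Faulkner, M. Guica, T. Hartman, R. C. Myers and M. Van Raamsdonk, arXiv:1312.7856; see also K. Sen and A. Sinha, arXiv:1405.7862.

\bibitem{Same} The term $\dd B$ cancels in (\ref{H}). For the Euler term, use the fact that a local covariant form of degree below $D$, linear in an arbitrary field and closed for all values of that field, is the exterior derivative of a local covariant form [R. M. Wald, J. Math. Phys. {\bf 31}, 2378 (1990)]. The form $\omega^{\cE}$ is identically closed, so $\omega^{\cE}=\dd Y(\delta_1g,\delta_2g)$ with $Y$ bilinear. Then $\delta q^{\cE}_\xi-I_\xi\Theta^{\cE}-Y(\delta g,\pounds_\xi g)$ is closed for all $\xi$, hence exact. For Dirichlet variations $Y=O(\rho^{2d})$, which does not contribute. The dependence of (\ref{xi}) on the fields is also harmless, since its Dirichlet variation has weight at least $d+1$.

\bibitem{DG} G. Dotti and R. J. Gleiser, Phys. Lett. B {\bf 627}, 174 (2005).

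\bibitem{Hair} T. Hertog and G. T. Horowitz, Phys. Rev. Lett. {\bf 94}, 221301 (2005); M. Henneaux, C. Mart\'{\i}nez, R. Troncoso and J. Zanelli, Ann. Phys. {\bf 322}, 824 (2007).

\end{thebibliography}
\end{document}
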